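\documentclass{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\WW}{\mathbb W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\tX}{\widetilde X}
\newcommand{\nd}{\mathsf d}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\pardeg}{pardeg}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Circle averages, the Lyapunov--degree gap and nonlattice monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
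Yu and Zhang identified the gap between the Lyapunov exponent of a harmonic measure and the normalized parabolic degree of a line subbundle with a nonnegative mass. They also showed that this mass is positive if the support of the measure meets the incidence divisor. We read off both statements from one application of Green's formula on a hyperbolic disc. We then give short proofs of their nonlattice-transversality alternatives and of their theorem on variations of Hodge structure of weight three.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{From the degree bound to its equality case}

Let $X=\overline X\setminus D$ be a hyperbolic Riemann surface of finite area, with its complete metric of curvature $-4$. For a filtered bundle $\mathcal F_\bullet$ put
\[
\nd(\mathcal F)=\frac{2\pardeg\mathcal F_\bullet}{\deg\mathcal K_{\overline X}(D)}
=\frac{\pi\pardeg\mathcal F_\bullet}{\operatorname{Area}(X)}.
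\]
Let $\VV$ be a flat bundle with \emph{non-expanding cusp monodromy}, meaning that the local monodromies have eigenvalues of modulus one. Eskin, Kontsevich, M\"oller and Zorich \cite{EKMZ}, settling a conjecture of Yu, proved that
\[
\lambda_1(\VV)+\dots+\lambda_k(\VV)\geqslant\nd(\mathcal F)
\]
for each rank-$k$ holomorphic subbundle $\mathcal F_\bullet$ of the Deligne extension $\mathcal V_\bullet$. Following experiments of Kontsevich, they conjectured that equality is tied to thin monodromy. Filip \cite{Filip} established equality for the seven thin hypergeometric Calabi--Yau families.

Over a compact base, Daniel and Deroin \cite{DD}, extending work of Deroin and Dujardin in rank two, described the gap as the intersection of a harmonic current with a divisor. Costantini \cite{Cos} described it as an asymptotic count of zeros. Yu and Zhang \cite{YZ} recently adapted the method of \cite{DD} to surfaces with cusps.

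We give a simpler proof of their main theorem, \cite[Theorem~1.1]{YZ}, and of the three theorems that follow it. Theorems~\ref{A}--\ref{D} below are theirs, with the same numbering. No result of \cite{YZ} or \cite{DD} is used in the proofs. We do not revisit the orthogonal variations, the hypergeometric examples or the average Cartan spectrum.

\subsection{The gap formula}

A line subbundle $\cA\subset\mathcal V^\vee$ determines the divisor $\Sigma_\cA\subset\PP(\VV)$ of lines annihilated by $\cA$. The regularized Poincar\'e--Lelong mass $\delta_\cA(\nu)$ of this divisor is recalled in \eqref{delta}.

\begin{theorem}[see Theorem~\ref{main}]\label{A}
Let $\VV$ be an irreducible flat bundle with non-expanding cusp monodromy, and $\cA_\bullet\subset\mathcal V^\vee_\bullet$ a filtered holomorphic line subbundle. Each harmonic probability measure $\nu$ on $\PP(\VV)$ satisfies
\[
\lambda(\nu)-\nd(\cA)=\delta_\cA(\nu)\geqslant0,
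\]
and $\delta_\cA(\nu)=0$ forces $\supp\nu\cap\Sigma_\cA=\varnothing$.
\end{theorem}

In \cite{YZ} the identity is obtained by localizing Dynkin's formula with stopping times. The assertion on the support needs a second argument, which combines the Poincar\'e--Lelong formula, Rouch\'e's theorem, Garnett's local disintegration of $\nu$, Harnack's inequality and Fatou's lemma.

We replace all of this by the invariance of $\nu$ under averaging over hyperbolic circles, whose proof takes a few lines. Average the density of the regularized mass over a disc. By Green's formula, the result is a curvature term plus a multiple of the difference between the circle mean of a bounded potential and its value at the centre. This difference has integral zero, which is the identity. Near the divisor it is large, which is the assertion on the support.

The potential is the one used in \cite{YZ}. Green's formula on hyperbolic discs is also the basic tool of \cite{EKMZ,Cos}, where the radius tends to infinity. Here a fixed radius suffices. The disc averages were studied in connection with harmonic measures by Dinh, Nguy\^en and Sibony \cite[\S7]{DNS}, who obtain the invariance using flow boxes.

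\subsection{Lattice monodromy}

Let $G$ be a connected semisimple real Lie group with finite centre and no compact factors, and $G_{\mathbb C}$ its complexification. Fix a homomorphism $\pi_1(X)\to G$ with image $\Gamma$. Let $W$ be an irreducible complex representation of $G_{\mathbb C}$ whose flat bundle $\WW$ has non-expanding cusp monodromy. A filtered holomorphic line subbundle $\cA_\bullet\subset\mathcal W^\vee_\bullet$ develops to a map $f_\cA\colon\tX\to\PP(W^\vee)$. For $S\subset\PP(W)$, put
\[
S^*=\{[\alpha]\in\PP(W^\vee):\alpha(v)\neq0\text{ for all }[v]\in S\}.
\]

\begin{theorem}\label{B}
If $\lambda_1(\WW)=\nd(\cA)$ and $\Gamma$ is a lattice in $G$, then $f_\cA(\tX)\subset\cS^*$ for every compact $G$-orbit $\cS\subset\PP(W)$.
\end{theorem}

Suppose next that $G$ is simple and Hermitian, with symmetric domain $\cD=G/K$. Embed the compact dual $\check\cD=G_{\mathbb C}/P$ in $\PP(V_{m\omega})$ as the orbit of the highest weight line, where $\omega$ is the cominuscule weight of $P$ and $m\geqslant1$.

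\begin{theorem}\label{C}
Let $W=V_{m\omega}^\vee$ and assume that $f_\cA(\tX)\subset\check\cD$. If $\lambda_1(\WW)=\nd(\cA)$ and $\Gamma$ is a lattice, then either $f_\cA(\tX)\subset\cD$, or $G$ is of tube type and $f_\cA(\tX)$ lies in the opposite domain $\cD^{\mathrm{opp}}$.
\end{theorem}

Our deductions do not need the coincidence of the Brownian and geodesic spectra, or a measure realizing the top exponent. Mautner's lemma replaces the equidistribution theorem of \cite{GO} used in \cite{YZ}, which rests on Ratner's theory.

\subsection{Variations of weight three}

\begin{theorem}\label{D}
Let $m\geqslant n\geqslant2$, and let $\VV$ be a polarized complex variation of weight three with Hodge numbers $(m-1,1,1,n-1)$ and monodromy group $\Gamma<\mathrm{SU}_{m,n}$. Assume that the component $\Phi_{2,1}$ of the Higgs field gives a filtered isomorphism $V^{2,1}_\bullet\to V^{1,2}_\bullet\otimes\mathcal K_{\overline X}(D)$ of metric extensions. Write $F^2=V^{3,0}\oplus V^{2,1}$.
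\begin{enumerate}
\item[\textup{(i)}] $\lambda_1(\VV)+\dots+\lambda_m(\VV)=\nd(F^2)$.
\item[\textup{(ii)}] The isotropic $n$-planes $L$ with $L\cap F^2(z)=0$ for all $z\in\tX$ form a nonempty, proper, closed, $\Gamma$-invariant subset of the isotropic Grassmannian.
\item[\textup{(iii)}] $\Gamma$ is not a lattice in $\mathrm{SU}_{m,n}$. When $m=n$ and the variation is real, it is not a lattice in $\mathrm{Sp}_{2n}\mathbb R$. Hence $\Gamma$ has infinite index in any arithmetic lattice of the ambient group containing it, and is then thin if it is Zariski dense.
\end{enumerate}
\end{theorem}

As in \cite{Filip,LZ,YZ}, the point is that a certain holomorphic section has at most one zero. We prove this with Newton's flow. The same flow bounds the normalized section from below away from its zero. This makes the exponential growth estimate and the elliptic gradient estimate of \cite{YZ} unnecessary.

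\paragraph{Organization}
Section~\ref{setup} fixes the setting and proves the invariance lemma. Theorem~\ref{A} is proved in Section~\ref{gap}, Theorems~\ref{B} and~\ref{C} in Section~\ref{lattice}, and Theorem~\ref{D} in Section~\ref{vhs}.

\paragraph{Declaration of AI use}
This manuscript was written by an AI system.

\section{Harmonic metrics, harmonic measures, and circle averages}\label{setup}

Let $\omega_X$ be the hyperbolic area form, $\mu$ the normalized area measure, and $\mu_L$ the Liouville probability measure on $T^1X$. Put $\cL=\frac12\Delta$, where $\Delta$ is the hyperbolic Laplacian.

\subsection{The harmonic metric}

Let $\VV$ be a semisimple flat bundle with non-expanding cusp monodromy, and $V$ its space of flat sections over $\tX$. Fix a tame harmonic metric $h$ adapted to $\mathcal V_\bullet$ \cite{Sim90}. The flat connection is $D_h+\Phi+\Phi^*$, where $D_h$ is unitary, $D_h^{0,1}\Phi=0$ and $F_{D_h}=-[\Phi,\Phi^*]$. Subbundles are saturated and carry the induced filtration and metric. We use two standard results of Simpson, which are also inputs in \cite{YZ}.
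\begin{enumerate}
\item[(S1)] $\Phi$ is bounded with respect to $h$ and the hyperbolic metric \cite[Theorem~1]{Sim90}.
\item[(S2)] For a filtered subbundle $\mathcal F_\bullet$ of $\mathcal V_\bullet$ or $\mathcal V_\bullet^\vee$, the form $c_1(\mathcal F,h)$ is absolutely integrable, with integral $\pardeg\mathcal F_\bullet$ (\cite[Lemma~10.5]{Sim88}, \cite[Lemma~6.2]{Sim90}).
\end{enumerate}

\begin{lemma}\label{bounds}
The functions $\ell_v(z)=\log\|v\|_z$, for $0\neq v\in V$, have uniformly bounded gradient and Laplacian on $\tX$.
\end{lemma}

\begin{proof}
Write $\Phi=\phi\,\mathrm dz$. Then $D_zv=-\phi v$, $D_{\bar z}v=-\phi^*v$ and $D_{\bar z}\phi=0$, so
\[
\partial_z\|v\|^2=-2\langle\phi v,v\rangle,\qquad
\partial_{\bar z}\partial_z\|v\|^2=2\|\phi v\|^2+2\|\phi^*v\|^2.
\]
By (S1), the hyperbolic gradient and Laplacian of $\|v\|^2$ are $O(\|v\|^2)$. The lemma follows.
\end{proof}

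\subsection{Harmonic measures}

A function on $\PP(\VV)=(\tX\times\PP(V))/\pi_1(X)$ is an invariant function $F(z,[v])$. All derivatives and averages act on the variable $z$, that is, along the \emph{leaves} $\tX\times\{[v]\}$.

Let $Z_t$ be Brownian motion on $\tX$ with generator $\cL$. A probability measure $\nu$ on $\PP(\VV)$ is \emph{harmonic} if it is stationary for the process $(Z_t,[v])$. Its exponent is $\lambda(\nu)=\mathbf E_\nu[\ell_v(Z_1)-\ell_v(Z_0)]$. It\^o's formula applies to test functions and, by Lemma~\ref{bounds}, to $\ell_v$. Taking expectations and using stationarity gives
\begin{equation}\label{ito}
\int\cL F\dd\nu=0\quad\text{for }F\in C_c^\infty(\PP(\VV)),\qquad
\lambda(\nu)=\int b\dd\nu,
\end{equation}
where $b(z,[v])=\cL\ell_v(z)$ is smooth and bounded.

The projection of $\nu$ to $X$ is $\mu$. Indeed, the difference of these two measures is stationary. So are its positive and negative parts, because the heat operator can only increase them and preserves their mass. As the heat kernel is positive, a nonzero stationary measure is equivalent to $\mu$. The two parts are mutually singular and have equal mass, so both vanish.

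\subsection{Circle averages}

Let $M_rF(z)$ be the mean of $F$ over the hyperbolic circle in $\tX$ with centre $z$ and radius $r>0$. Put
\[
B_rF(z)=\frac1{\pi\log\cosh r}\int_{\dist(z,w)<r}F(w)\log\frac{\tanh r}{\tanh\dist(z,w)}\;\omega_X(w).
\]
In the unit disc centred at $z$ we have $|w|=\tanh\dist(z,w)$. Green's formula for smooth $F$ therefore reads
\begin{equation}\label{green}
B_r\cL F=\frac{M_rF-F}{\log\cosh r}.
\end{equation}
The function $F=\log\cosh\dist(z,\cdot)$ has $\cL F=1$, so $B_r1=1$. Thus $B_r$ is a weighted mean of the operators $M_t$ with $0<t<r$.

\begin{lemma}\label{mean}
If $\nu$ is harmonic and the Borel function $F$ is nonnegative or $\nu$-integrable, then
\[
\int M_rF\dd\nu=\int B_rF\dd\nu=\int F\dd\nu.
\]
\end{lemma}

\begin{proof}
If $F$ is smooth with compact support, so is $B_rF$. Also $B_r$ commutes with $\cL$, since its kernel depends only on the distance. By \eqref{green} and \eqref{ito},
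\[
\int(M_rF-F)\dd\nu=\log\cosh r\int\cL B_rF\dd\nu=0.
\]
Hence the probability measure $F\mapsto\int M_rF\dd\nu$ equals $\nu$. Averaging over the radius gives the statement for $B_r$.
\end{proof}

\section{The gap formula and the criterion of equality}\label{gap}

\subsection{The regularized mass}

Let $\cA_\bullet\subset\mathcal V_\bullet^\vee$ be a filtered line subbundle, and $a\colon\tX\to V^\vee\setminus\{0\}$ a holomorphic frame of its pullback. Put
\[
u(z,[v])=\frac{|a(z)(v)|^2}{\|a(z)\|_z^2\,\|v\|_z^2}\in[0,1],\qquad k=-\cL\log\|a\|.
\]
These are smooth functions on $\PP(\VV)$ and $X$ respectively, and $\Sigma_\cA=\{u=0\}$. Since $k\,\omega_X=\pi c_1(\cA,h)$, (S2) says that $k\in L^1(\mu)$ and $\int k\dd\mu=\nd(\cA)$. So for every harmonic $\nu$,
\begin{equation}\label{bk}
b-k\in L^1(\nu),\qquad\int(b-k)\dd\nu=\lambda(\nu)-\nd(\cA).
\end{equation}

The function $u$ is the squared norm of the evaluation section $s$ of $\mathcal O(1)\otimes\cA^\vee$. Let $D's$ be its leafwise Chern derivative. The mass defined in \cite{YZ} is
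\begin{equation}\label{delta}
\delta_\cA(\nu)=\lim_{\eps\downarrow0}\int\theta_\eps\dd\nu,
\qquad\text{where}\qquad
\frac{\theta_\eps}\pi\,\omega_X=\frac{\sqrt{-1}}{2\pi}\,\frac{\eps\,\langle D's,D's\rangle}{(u+\eps)^2}.
\end{equation}
The existence of the limit will be part of the proof. The density $\theta_\eps$ is smooth and nonnegative. Since $\partial u=\langle D's,s\rangle$, away from $\Sigma_\cA$ it equals $\eps|\mathrm du|^2/\bigl(4u(u+\eps)^2\bigr)$.

\subsection{Proof of the main theorem}

\begin{theorem}\label{main}
Let $\VV$ be semisimple with non-expanding cusp monodromy, and assume that $\bigcap_z\ker a(z)=0$. For every harmonic probability measure $\nu$, the limit \eqref{delta} exists and equals $\lambda(\nu)-\nd(\cA)$. It is positive if $\supp\nu$ meets $\Sigma_\cA$.
\end{theorem}

The space $\bigcap_z\ker a(z)$ is a proper invariant subspace of $V$. It is zero when $\VV$ is irreducible, so this statement contains Theorem~\ref{A}.

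\begin{proof}
By assumption the zeros of $u$ on each leaf are isolated. Thus $B_r\mathbf 1_{\Sigma_\cA}=0$, and $\nu(\Sigma_\cA)=0$ by Lemma~\ref{mean}.

Consider the bounded smooth function $\varphi_\eps=\frac12\log(u+\eps)$. Away from $\Sigma_\cA$ the function $\log|a(v)|$ is harmonic, so $\frac12\cL\log u=k-b$. The chain rule gives
\[
\theta_\eps=\cL\varphi_\eps+\frac u{u+\eps}(b-k)
\]
there, and by continuity everywhere. Apply $B_r$ and use \eqref{green}:
\begin{equation}\label{key}
B_r\theta_\eps=\frac{M_r\varphi_\eps-\varphi_\eps}{\log\cosh r}+B_r\Bigl(\frac u{u+\eps}(b-k)\Bigr).
\end{equation}

First integrate \eqref{key}. By Lemma~\ref{mean}, dominated convergence and \eqref{bk},
\[
\int\theta_\eps\dd\nu=\int\frac u{u+\eps}(b-k)\dd\nu\longrightarrow\lambda(\nu)-\nd(\cA)\qquad(\eps\downarrow0).
\]
This is the identity.

Now evaluate \eqref{key} near a point $y_0\in\Sigma_\cA$. Choose $r$ so that $u$ has no zero on the leafwise circle of radius $r$ about $y_0$. Then $M_r\varphi_\eps\geqslant\frac12M_r\log u$ is bounded below near $y_0$, uniformly in $\eps$. So is the last term of \eqref{key}, which is at least $-B_r|b-k|$. On the other hand, $-\varphi_\eps(y)\to+\infty$ as $(y,\eps)\to(y_0,0)$. Hence there is a neighbourhood $U$ of $y_0$ on which $B_r\theta_\eps\geqslant1$ for all small $\eps$. Since $B_r\theta_\eps\geqslant0$ everywhere, Lemma~\ref{mean} gives
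\[
\delta_\cA(\nu)=\lim_{\eps\downarrow0}\int B_r\theta_\eps\dd\nu\geqslant\nu(U).
\]
If $y_0\in\supp\nu$, the right side is positive.
\end{proof}

\section{Transversality for lattice monodromy}\label{lattice}

\subsection{Minimal sets}

\begin{proposition}\label{minimal}
In the setting of Theorem~\ref{main}, suppose that $\lambda_1(\VV)=\nd(\cA)$. Then $f_\cA(\tX)\subset\Lambda^*$ for every minimal nonempty closed monodromy-invariant set $\Lambda\subset\PP(V)$.
\end{proposition}

\begin{proof}
Let $E=(\tX\times\Lambda)/\pi_1(X)$. The probability measures on $E$ that project to $\mu$ form a nonempty convex set. It is closed and tight, hence weakly compact. The heat semigroup acts on it by commuting continuous affine maps. As in \cite{Gar}, the Markov--Kakutani theorem gives a harmonic measure $\nu$ carried by $E$.

If $F\geqslant0$ is continuous and positive somewhere on the leaf of $y\in\supp\nu$, then $B_rF(y)>0$ for large $r$. Hence $\int F\dd\nu>0$ by Lemma~\ref{mean}. So $\supp\nu$ is a union of leaves, and it equals $E$ by minimality.

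Let $T_r(\xi)$ be flat transport along the geodesic of length $r$ with initial vector $\xi$. By \eqref{ito}, Lemma~\ref{mean} and \eqref{green},
\[
\lambda(\nu)\log\cosh r=\int(M_r\ell_v-\ell_v)\dd\nu\leqslant\int_{T^1X}\log\|T_r\|\dd\mu_L.
\]
The functions $r^{-1}\log\|T_r\|$ are uniformly bounded and converge almost everywhere to $\lambda_1(\VV)$. Therefore $\lambda(\nu)\leqslant\lambda_1(\VV)=\nd(\cA)$. Theorem~\ref{main} now gives $\delta_\cA(\nu)=0$ and $E\cap\Sigma_\cA=\varnothing$.
\end{proof}

The next lemma is known. For flag manifolds it goes back to Mostow \cite{Mos}, and \cite{YZ} derives the general case from \cite{GO}. We find a fixed point as in \cite{YZ}, and then use a form of Margulis's thickening argument.

\begin{lemma}\label{dense}
A lattice $\Gamma<G$ acts minimally on every compact $G$-orbit $\cS$ in the projective space of a finite-dimensional complex representation.
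\end{lemma}

\begin{proof}
Take a regular element $Y$ of a Cartan subspace of $\mathfrak g$, and put $g_0=\exp Y$. Write $\mathfrak g=\mathfrak n^+\oplus\mathfrak g^0\oplus\mathfrak n^-$ according to the sign of the eigenvalues of $\operatorname{ad}Y$. The groups $N^\pm=\exp\mathfrak n^\pm$ generate $G$, because $G$ has no compact factors.

Consider the top eigenspace of $Y$ on the span of $\cS$. It is fixed pointwise by $N^+$. Some $x\in\cS$ has a nonzero component in it, so $x_0=\lim_{j\to+\infty}g_0^jx$ is a point of $\cS$ fixed by $g_0$ and $N^+$.

Let $\Lambda\subset\cS$ be nonempty, closed and $\Gamma$-invariant. The closed set $F=\{g\in G:gx_0\in\Lambda\}$ satisfies $\Gamma F=FN^+=Fg_0=F$. Let $Q_\eps$ be the exponential of the closed $\eps$-ball of $\mathfrak g^0\oplus\mathfrak n^-$, for an inner product making $\operatorname{ad}Y$ self-adjoint. Then $N^+Q_\eps$ is a neighbourhood of the identity, and $g_0Q_\eps g_0^{-1}\subset Q_\eps$. Hence $FQ_\eps$ is closed, has nonempty interior, and satisfies $FQ_\eps g_0^{-1}\subset FQ_\eps$.

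Since $\Gamma\backslash G$ has finite volume, the indicator function $\chi\in L^2(\Gamma\backslash G)$ of $FQ_\eps$ is fixed by $g_0$. Mautner's argument applies: for $g\in N^\pm$,
\[
\|g\chi-\chi\|=\|g_0^jgg_0^{-j}\chi-\chi\|\longrightarrow0\qquad(j\to\mp\infty).
\]
So $\chi$ is $G$-invariant. The closed set $FQ_\eps$ thus has full measure and equals $G$. Letting $\eps\to0$ gives $F=G$, that is, $\Lambda=\cS$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By Borel's density theorem \cite{Bor}, a lattice in $G$ has Zariski-dense image in $G_{\mathbb C}$. Thus $\WW$ is irreducible. By Lemma~\ref{dense}, we may take $\Lambda=\cS$ in Proposition~\ref{minimal}.
\end{proof}

\subsection{Hermitian groups}

We use the fact that points of $\cS^*$ have compact stabilizers. This is an elementary instance of the properness of actions on proper domains; compare Zimmer \cite{Zim}. The final identification of the $K$-fixed flags is as in \cite{YZ}.

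\begin{proof}[Proof of Theorem~\ref{C}]
Let $G=KAN$ be an Iwasawa decomposition. By Lie's theorem $AN$ fixes a point of $\PP(W)$, and its $G$-orbit $\cS$ is compact. Theorem~\ref{B} gives $f_\cA(\tX)\subset\check\cD\cap\cS^*$. Let $x=[\alpha]$ be a point of this intersection.

By compactness, $\|v\|\leqslant C|\alpha(v)|$ whenever $[v]\in\cS$. If $g\in G$ fixes $x$, say $\alpha\circ g=t\alpha$, then $\|gv\|\leqslant C|t||\alpha(v)|$ for these $v$. They span $W$, so $\|g\|\leqslant C'|t|$. Likewise $\|g^{-1}\|\leqslant C'|t|^{-1}$. As $\det g=1$, we have $\|g^{-1}\|\geqslant1$, and therefore $\|g\|\leqslant C'^2$. The operator norm is a proper function on $G$, since $G$ is simple with finite centre and $W$ is nontrivial. So the stabilizer of $x$ is compact.

Its dimension is at least $\dim G-\dim_{\mathbb R}\check\cD=\dim K$. After moving $x$ in its $G$-orbit, we may thus assume that its Lie algebra is $\mathfrak k$. In the decomposition $\mathfrak g_{\mathbb C}=\mathfrak p^-\oplus\mathfrak k_{\mathbb C}\oplus\mathfrak p^+$, the $\mathfrak k_{\mathbb C}$-modules $\mathfrak p^\pm$ are irreducible and inequivalent. The parabolic stabilizer of $x$ in $G_{\mathbb C}$ therefore has Lie algebra $\mathfrak k_{\mathbb C}\oplus\mathfrak p^\pm$, so it is $P$ or its opposite.

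In the first case $x\in\cD$. In the second, $P$ is conjugate to its opposite and $x\in\cD^{\mathrm{opp}}$. This conjugacy means that the opposition involution fixes $\omega$. That happens exactly for $\mathfrak{su}_{p,p}$, $\mathfrak{sp}_{2p}\mathbb R$, $\mathfrak{so}^*_{4p}$, $\mathfrak{so}_{2,q}$ and $\mathfrak e_{7(-25)}$, the algebras of tube type. Finally, $\cD$ and $\cD^{\mathrm{opp}}$ are open orbits, so the connected set $f_\cA(\tX)$ lies in one of them.
\end{proof}

\section{Weight-three variations of Hodge structure}\label{vhs}

Assume the hypotheses of Theorem~\ref{D}. The Hodge metric $h$ is an adapted tame harmonic metric. We also use the standard norm estimate for a Hodge line bundle \cite{Sch,Sim90}: if $q$ is a coordinate at a puncture, a generator $e$ of the metric extension with parabolic weight $\alpha$ satisfies
\begin{equation}\label{norm}
\log\|e\|=(\alpha+o(1))\log|q|.
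\end{equation}
The flat Hermitian form $H$ equals $h$ on $V^+=V^{3,0}\oplus V^{1,2}$ and $-h$ on $V^-=V^{2,1}\oplus V^{0,3}$.

\subsection{A lower bound for the Higgs field}

\begin{lemma}\label{schwarz}
$\|\Phi_{2,1}(\xi)\|\geqslant|\xi|$ for every real tangent vector $\xi$.
\end{lemma}

\begin{proof}
We argue as in the Ahlfors--Schwarz lemma. Write $|\Phi_{p,q}|$ for the norm of $\Phi_{p,q}$ on a unit vector, and put $\beta=|\Phi_{2,1}|^2>0$. The equation $F_{D_h}=-[\Phi,\Phi^*]$ on the lines $V^{2,1}$ and $V^{1,2}$ gives
\[
\tfrac14\Delta\log\beta=2\beta-|\Phi_{3,0}|^2-|\Phi_{1,2}|^2-2\leqslant2(\beta-1).
\]
So $\psi=\max(0,-\log\beta)$ is subharmonic, and strictly so where it is positive. At a puncture, $\Phi_{2,1}e=e'\,\mathrm dq/q$ for generators $e,e'$ of equal weight. By \eqref{norm}, $\psi=o(\log|q|)$. Thus $\psi$ extends to a subharmonic function on $\overline X$ and is constant. By strictness the constant is zero.
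\end{proof}

\subsection{Newton's flow}

Let $W=\bigwedge^nV$, and let $\cS\subset\PP(W)$ be the manifold of $H$-isotropic $n$-planes. By Witt's theorem it is a compact orbit of $\mathrm{SU}_{m,n}$. The two lowest Hodge summands of $W$ are the lines
\[
W_1=\det V^{0,3}\otimes V^{1,2},\qquad W_2=\det V^{0,3}\otimes V^{2,1}=\det V^-.
\]
The Higgs field from $W_2$ to $W_1$ is $\mathrm{id}\otimes\Phi_{2,1}$. For $L\in\cS$, take a flat generator $w$ of $\bigwedge^nL$, and let $w_1,w_2$ be its components in these lines. The function
\[
f_L=\|w_1\|/\|w\|\colon\tX\to[0,1]
\]
vanishes at $z$ exactly when $L\cap F^2(z)\neq0$, because $W_1\cong\det(V/F^2)$.

\begin{lemma}\label{newton}
Each $f_L$ has at most one zero. There are $\eta,R>0$, independent of $L$, such that every $z$ with $f_L(z)<\eta$ lies within distance $R$ of a zero of $f_L$.
\end{lemma}

\begin{proof}
Since $L$ is isotropic, the orthogonal projection $L\to V^-$ multiplies all lengths by $2^{-1/2}$. Hence $\|w_2\|=c\|w\|$ with $c=2^{-n/2}$. Flatness of $w$ gives $D_hw_1=-\Phi w_2$, so Lemma~\ref{schwarz} yields
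\[
\|D_{h,\xi}w_1\|\geqslant c\|w\||\xi|.
\]
Thus $\xi\mapsto D_{h,\xi}w_1$ is an isomorphism of real planes at every point, and the zeros of $w_1$ are isolated. Define a smooth vector field $\xi$ by
\[
D_{h,\xi}w_1=-w_1.
\]
Then $|\xi|\leqslant f_L/c\leqslant1/c$, so its flow exists for all time. The flow fixes the zeros of $w_1$, and in time $t$ it multiplies $\|w_1\|$ by $e^{-t}$.

Suppose there are two zeros. Join them by a path and move the path by the flow. It keeps crossing a small circle around the first zero, on which $\|w_1\|$ has a positive minimum. But the maximum of $\|w_1\|$ on the path tends to zero, a contradiction.

Let $C>0$ bound $|\mathrm d\log\|w\||$ for all $w$, as in Lemma~\ref{bounds}, and put $\eta=c/2C$. Along the flow, as long as $0<f_L<\eta$,
\[
\frac{\mathrm d}{\mathrm dt}\log f_L\leqslant-1+Cf_L/c\leqslant-\tfrac12.
\]
A trajectory starting in $\{f_L<\eta\}$ therefore satisfies $f_L\leqslant\eta e^{-t/2}$. Its length is at most $R=2\eta/c$, and it converges to a zero.
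\end{proof}

\subsection{Equality and thinness}

\begin{proof}[Proof of Theorem~\ref{D}]
(i) Define $a$ and $k$ as in Section~\ref{gap} for $\cA=\det(\mathcal V/F^2)^\vee\subset\mathcal W^\vee$. Then $\|w_1\|=|a(w)|/\|a\|$. The function $k$ is bounded by (S1), since $\cA^\vee\cong W_1$ is a Hodge summand. As the metric on $\det V$ is flat, (S2) gives $\int k\dd\mu=\nd(F^2)$.

By Oseledets' theorem, along almost every geodesic ray, all vectors outside a proper subspace of $W$ grow at rate $\lambda_1(\WW)$. The connected analytic manifold $\cS$ spans the irreducible representation $W$, so it meets that subspace in a null set. By Fubini's theorem we can fix $L\in\cS$ whose generator $w$ has this rate along almost every ray. Bounded convergence gives $r^{-1}M_r\ell_w\to\lambda_1(\WW)$ almost everywhere on $\tX$.

Take circle means in $\ell_w=\log|a(w)|-\log f_L-\log\|a\|$. By \eqref{green},
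\[
M_r\ell_w=M_r\log|a(w)|-M_r\log f_L-\log\|a\|+(\log\cosh r)\,B_rk.
\]
Fix the centre and let $r\to\infty$. The first term on the right stays bounded by Jensen's formula, because $a(w)$ is a holomorphic function on the disc with at most one zero. The second stays bounded because $\eta\leqslant f_L\leqslant1$ outside a compact set, by Lemma~\ref{newton}. Hence $B_rk\to\lambda_1(\WW)$ boundedly and almost everywhere. Since $B_r$ preserves $\mu$, integration gives
\[
\lambda_1(\VV)+\dots+\lambda_n(\VV)=\lambda_1(\WW)=\int k\dd\mu=\nd(F^2).
\]
The spectrum of an $\mathrm{SU}_{m,n}$-cocycle is symmetric about zero, so $\lambda_{n+1}+\dots+\lambda_m=0$. This proves (i).

(ii) Let $\Omega$ be the $\Gamma$-invariant set of $L\in\cS$ for which $f_L$ has a zero. By Lemma~\ref{newton} it is the union of the open sets
\[
\Omega_z=\{L\in\cS:f_L(z)<\eta\},\qquad z\in\tX,
\]
and the unique zero of $f_L$ is within distance $R$ of $z$ for $L\in\Omega_z$. As $L$ ranges over a compact subset of $\Omega$, the zero therefore stays in a bounded part of $\tX$.

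However, every $z\in\tX$ occurs as a zero. Indeed, $F^2(z)$ has signature $(m-1,1)$, so it contains a null vector $x\neq0$, and $x$ lies in some $L\in\cS$. Thus $\Omega$ is nonempty and noncompact. The set in (ii) is $\cS\setminus\Omega$, and it has the stated properties.

(iii) By (ii) and Lemma~\ref{dense}, $\Gamma$ is not a lattice in $\mathrm{SU}_{m,n}$. In the real case, the complexified real Lagrangians form a compact $\mathrm{Sp}_{2n}\mathbb R$-orbit $\cS'\subset\cS$. For a null vector $x$ as above, $\operatorname{Re}x$ and $\operatorname{Im}x$ are symplectically orthogonal, so $x$ lies in some $L\in\cS'$. The argument of (ii) then shows that $\cS'\setminus\Omega$ is a nonempty proper closed invariant subset of $\cS'$, and Lemma~\ref{dense} applies again. The last assertion follows because a finite-index subgroup of a lattice is a lattice.
\end{proof}

\end{document}
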